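# The sharp Kato threshold for the Li–Yau gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Li–Yau gradient estimate on every complete $n$-manifold on which the negative part of the Ricci curvature has Kato constant at most $\kappa<\frac{n-1}{n-2}$. The constants depend only on $n$ and $\kappa$. The threshold $\frac{n-1}{n-2}$ is optimal, already for metrics on the sphere.

## 1. Introduction

Throughout, $(M^n,g)$ is a smooth, connected, complete manifold without boundary, and $n\ge2$. We write $\Delta=\operatorname{div}\nabla$, $P_t$ for the minimal heat semigroup, and $\rho_-$ for the negative part of the lowest Ricci eigenvalue. A *solution* is a smooth solution of $u_t=\Delta u$. Put

$$
k_T(V)=\sup_{x\in M}\int_0^TP_sV(x)\,ds,\qquad k_T=k_T(\rho_-),\qquad b_T=\int_0^T\|P_s\rho_-\|_\infty\,ds .
$$

Clearly $k_T\le b_T$.

### Previous results

Rose [R], building on Zhang–Zhu [ZZ], extended the Li–Yau estimate [LY] to closed manifolds satisfying, for some $\alpha\in(0,1)$,

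$$
b_T<\frac{2(1-\alpha)^2}{5n+3(1-\alpha)^2}.
$$

In particular his theorem requires $b_T<2/(5n+3)$. Carron [C] proved that $k_T\le 1/(16n)$ implies

$$
e^{-8\sqrt{nk_T}}\,\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le e^{8\sqrt{nk_T}}\,\frac n{2t},\qquad 0<t\le T. \tag{1}
$$

Carron–Mondello–Tewodrose [CMT] extended (1) to complete manifolds; see [Q, Theorem 4] for this formulation. They also showed that if $k_T<1/(n-2)$, then $M$ is bi-Lipschitz to a space satisfying a finite-dimensional curvature-dimension condition. This gives volume doubling and Poincaré inequalities.

To my knowledge, $k_T<1/(n-2)$ is the largest range in which even these two properties were known. The recent extension to nonsmooth spaces [BRRT] assumes $k_T<\min\{1,1/(2|n-2|)\}$.

### New results

Set

$$
\kappa_n=\frac{n-1}{n-2}\quad(n\ge3),\qquad \kappa_2=\infty .
$$

**Theorem 1.** *Let $0<\kappa<\kappa_n$. There are $\alpha,C>0$, depending only on $n$ and $\kappa$, with the following property. If $k_T\le\kappa$ for some $T\in(0,\infty]$, then every positive solution on $M\times(0,t_*)$ satisfies*

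$$
\alpha\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac{C}{\min\{t,T\}} .
$$

**Theorem 2 (sharpness).** *Let $n\ge3$ and $\alpha,C_0>0$. There are a smooth metric on $S^n$ with $b_1=k_1<\kappa_n$ and a positive solution $u$ such that*

$$
\alpha\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}>C_0
$$

*at some point at time $t=1$.*

Thus a uniform Li–Yau estimate holds on the class $\{k_T\le\kappa\}$ **if and only if $\kappa<\kappa_n$**. The same is true for Rose's class of closed manifolds with $b_T\le\kappa$. The earlier thresholds tend to $0$ as $n\to\infty$, whereas $\kappa_n>1$ in every dimension.

The proof also enlarges the range for doubling and Poincaré inequalities in [CMT] by the factor $n-1$.

**Corollary 3.** *Suppose $k_T\le\kappa<\kappa_n$ with $T<\infty$. Then volume doubling, the $L^2$-Poincaré inequality and the parabolic Harnack inequality hold at all radii $r\le\sqrt T$, with constants depending only on $n,\kappa$. If $M$ is closed, its first Betti number is bounded in terms of $n$, $\kappa$ and $\operatorname{diam}(M)/\sqrt T$.*

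We do not optimize the constants in Theorem 1. For smaller Kato constants we prove an explicit estimate.

**Theorem 4.** *Let $0<\alpha<1$, and let $\lambda>2$ satisfy $\lambda\ge2+\frac{n-4+4\alpha}{(1-\alpha)^2}$. Let $u$ be a positive solution on $M\times(0,t_*)$. At every time $t<t_*$ with $\lambda k_t<1$,*

$$
a\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac{N}{2at},\qquad a=\alpha(1-\lambda k_t)^{2/\lambda},\quad N=n+\frac4{\lambda-2}.
$$

For $n\ge4$ this covers the whole range $k_t<1/(n-2)$, by taking $\alpha$ small. If $0<k=k_t<1/(2n)$, one may take $\lambda=1/(2k)$ and $\alpha=1-\sqrt{2nk}$. Then

$$
a=(1-\sqrt{2nk})\,16^{-k},\qquad N=n+\frac{8k}{1-4k}.
$$

For $k\le1/(16n)$ this gives (1) with $4$ in place of $8$.

### Method and credits

Theorem 1 is proved in three steps.

1. Section 2 applies the time change of [CMT], but aims at effective dimension $1$ instead of a finite dimension larger than $n$. The comparison argument for effective dimension $1$ is that of Wylie–Yeroshkin [WY].
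2. Section 3 proves a Lipschitz estimate for Poisson's equation, using the classical refined Kato inequality.
3. Section 4 upgrades the Harnack inequality and this Lipschitz estimate to the pointwise Li–Yau inequality.

Each of the first two steps needs exactly $\kappa<\kappa_n$. The same number is the critical parameter in the spectral comparison theorems of Antonelli–Xu [AX].

Comparing a positive solution with its time translates, as in Section 4, goes back to Korányi–Taylor [KT]. Treating the heat equation as a Poisson equation follows [CJKS]. The recent preprint [D] derives Li–Yau inequalities on Dirichlet spaces, including Carnot groups, from semigroup gradient bounds. I have seen only an excerpt of [D], and I claim no priority for the abstract mechanism of Section 4, which is proved here in full.

## 2. Doubling, Poincaré and Harnack inequalities

Replacing $g$ by $\tau^{-1}g$ and $t$ by $t/\tau$ turns $k_\tau$ into $k_1$ and $b_\tau$ into $b_1$. In Sections 2–4 we therefore assume $k_1\le\kappa<\kappa_n$, and all constants depend only on $n,\kappa$. Fix $p$ and $\lambda$ with

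$$
\frac{n-2}{n-1}<p<\lambda<\min\{1,1/\kappa\}. \tag{2}
$$

The following gauge construction is standard; compare [CMT, Section 3].

**Lemma 5.** *There are constants $C,K>0$ and $h\in C^\infty(M)$ such that $0\le h\le C$ and*

$$
\Delta h+\lambda|\nabla h|^2+\rho_-\le K. \tag{3}
$$

*Proof.* Fix $\kappa'\in(\kappa,1/\lambda)$ and a smooth $V$ with $\rho_-\le V\le\rho_-+\kappa'-\kappa$. Then $k_1(V)\le\kappa'$. Choose $\mu>0$ such that $\theta=\lambda\kappa'/(1-e^{-\mu})<1$, and let $\mathcal R=\int_0^\infty e^{-\mu s}P_s\,ds$. The semigroup property gives

$$
\lambda\mathcal RV\le\lambda\sum_{j\ge0}e^{-\mu j}P_j\int_0^1P_sV\,ds\le\theta .
$$

So the positive operator $\phi\mapsto\lambda\mathcal R(V\phi)$ has norm at most $\theta$ on bounded functions. Its Neumann series produces $\varphi$ with

$$
\varphi=1+\lambda\mathcal R(V\varphi),\qquad 1\le\varphi\le(1-\theta)^{-1}.
$$

Truncating $V\varphi$ and using monotone convergence gives $(\mu-\Delta)(\varphi-1)=\lambda V\varphi$ in distributions. Hence $\varphi$ is smooth. For $h=\lambda^{-1}\log\varphi$,

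$$
\Delta h+\lambda|\nabla h|^2=\frac{\Delta\varphi}{\lambda\varphi}\le\frac\mu\lambda-V. \qquad\square
$$

**Proposition 6.** *For all $x\in M$, $r>0$ and smooth $\phi$,*

$$
|B(x,2r)|\le Ce^{Cr}|B(x,r)|,\qquad
\inf_{c\in\mathbb R}\int_{B(x,r)}|\phi-c|^2\le Ce^{Cr}r^2\int_{B(x,Cr)}|\nabla\phi|^2 .
$$

*Proof.* Put $\tilde g=e^{2h}g$, $f=(n-2)h$ and $\nu=e^{-f}\mathrm{vol}_{\tilde g}=e^{2h}\mathrm{vol}_g$. Since $h$ is bounded, $\tilde g$ is complete, and it suffices to prove both inequalities for $(\tilde g,\nu)$. The conformal change formulas are

$$
\begin{aligned}
\widetilde{\mathrm{Ric}}&=\mathrm{Ric}-(n-2)(\nabla^2h-dh\otimes dh)-\big(\Delta h+(n-2)|\nabla h|^2\big)g,\\
\tilde\nabla^2h&=\nabla^2h-2\,dh\otimes dh+|\nabla h|^2g .
\end{aligned}
$$

Together with (2), (3) and $h\ge0$, they give

$$
\widetilde{\mathrm{Ric}}+\tilde\nabla^2f+\frac{df\otimes df}{n-1}
=\mathrm{Ric}-(\Delta h)g-\frac{n-2}{n-1}\,dh\otimes dh\ \ge\ -K\tilde g. \tag{4}
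$$

Let $\mathcal A(r,\vartheta)$ be the density of $\nu$ in $\tilde g$-polar coordinates about any point. Before the cut locus, put $m=\partial_r\log\mathcal A=\tilde\Delta r-f'$, where primes denote radial derivatives. The Riccati inequality and (4) yield

$$
m'\le-\frac{(m+f')^2}{n-1}-\widetilde{\mathrm{Ric}}(\partial_r,\partial_r)-f''\le-\frac{m^2+2mf'}{n-1}+K .
$$

Choose a constant $\Lambda$ with $1\le e^{2f/(n-1)}\le\Lambda$. Put $D=(n-1)\Lambda$ and $D'=\sqrt{DK\Lambda}$. Then $y=e^{2f/(n-1)}m$ satisfies

$$
y'\le-y^2/D+K\Lambda .
$$

Compare $y$ on $r>\delta$ with the strict supersolution $D/(r-\delta)+D'$, and let $\delta\to0$. Since $m\le\max\{y,0\}$, we obtain

$$
m\le D/r+D'. \tag{5}
$$

Extend $\mathcal A$ by zero beyond the cut locus. By (5),

$$
\mathcal A(r,\vartheta)\le2^De^{D'r}\mathcal A(s,\vartheta)\qquad(r/2\le s\le r). \tag{6}
$$

Taking $s=r/2$ and integrating proves doubling.

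Now let $B$ be a $\tilde g$-ball of radius $r$. For almost all $x_1,x_2\in B$ there is a unique minimizing geodesic $\gamma_{x_1x_2}:[0,1]\to M$, and it stays in $2B$. By Cauchy–Schwarz and the symmetry in $x_1,x_2$,

$$
\iint_{B\times B}|\phi(x_1)-\phi(x_2)|^2\,d\nu\,d\nu
\le8r^2\iint_{B\times B}\int_{1/2}^1|d\phi|_{\tilde g}^2(\gamma_{x_1x_2}(\sigma))\,d\sigma\,d\nu\,d\nu .
$$

For fixed $x_1$ and $\sigma\in[\frac12,1]$, the map $x_2\mapsto\gamma_{x_1x_2}(\sigma)$ is injective off the cut locus. By (6), its Jacobian with respect to $\nu$ is at least $2^{-D-1}e^{-2D'r}$. The right side is therefore at most $Ce^{Cr}r^2\nu(B)\int_{2B}|d\phi|_{\tilde g}^2\,d\nu$. This proves the Poincaré inequality. $\square$

On a geodesic space with doubling, the dilation factor in a Poincaré inequality can be removed [HK]. We now use the theorem of Grigor'yan [G] and Saloff-Coste [S]: doubling and Poincaré inequalities up to a given radius imply local Sobolev and parabolic Harnack inequalities, with constants depending only on the doubling and Poincaré constants. We need the following two forms, in which $\operatorname{avg}_B$ denotes the mean over $B$.

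**(Sob)** There is $\gamma>1$ such that, for $B=B(x,\frac12)$ and Lipschitz $\phi$ with compact support in $B$,

$$
\big(\operatorname{avg}_B|\phi|^{2\gamma}\big)^{1/\gamma}\le C\operatorname{avg}_B\big(|\nabla\phi|^2+\phi^2\big).
$$

**(Har)** There is $A>1$ such that, for $0<\tau\le1$ and every nonnegative solution on $M\times(t-2\tau,t]$,

$$
u(y,s)\le A\,u(x,t)\qquad\text{if } d(x,y)\le\sqrt\tau,\quad t-\tfrac32\tau\le s\le t-\tfrac14\tau .
$$

## 3. A Lipschitz estimate

**Proposition 7.** *Let $X$ be the vector field dual to a smooth closed $1$-form on $B=B(x,\frac12)$. Then*

$$
|X|(x)\le C\Big[\big(\operatorname{avg}_B|X|^2\big)^{1/2}+\sup_B|\operatorname{div}X|\Big]. \tag{7}
$$

*Consequently, every smooth function $u$ on $B(x,1)$ satisfies*

$$
|\nabla u|(x)\le C\sup_{B(x,1)}\big(|u|+|\Delta u|\big). \tag{8}
$$

*Proof.* By homogeneity we may assume that the bracket in (7) equals $1$. Put

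$$
F=\operatorname{div}X,\qquad S=\nabla X,\qquad W=(1+|X|^2)^{1/2}.
$$

The tensor $S$ is symmetric with trace $F$, and $|F|\le1$. The operator norm of a traceless symmetric matrix is at most $\sqrt{(n-1)/n}$ times its Hilbert–Schmidt norm. Hence

$$
|\nabla W|\le\|S\|_{\mathrm{op}}\le\sqrt{\tfrac{n-1}n}\,|S|+\tfrac1n .
$$

Bochner's formula gives

$$
\Delta W^p=pW^{p-2}\Big(|S|^2-(2-p)|\nabla W|^2+\langle X,\nabla F\rangle+\mathrm{Ric}(X,X)\Big).
$$

By (2), $(2-p)\frac{n-1}n<1$. So there is $\varepsilon>0$ such that

$$
\Delta W^p\ge pW^{p-2}\big(\varepsilon|S|^2-C+\langle X,\nabla F\rangle\big)-p\rho_-W^p .
$$

Let $\psi=e^{ph}$, so that $1\le\psi\le C$. By (3),

$$
\Delta\psi\le p\psi\big(K-\rho_--(\lambda-p)|\nabla h|^2\big).
$$

For $z=W^p/\psi$ we have $\operatorname{div}(\psi^2\nabla z)=\psi\Delta W^p-W^p\Delta\psi$. The curvature terms cancel, leaving

$$
\operatorname{div}(\psi^2\nabla z)\ge p\psi W^{p-2}\Big(\varepsilon|S|^2+(\lambda-p)W^2|\nabla h|^2+\langle X,\nabla F\rangle-CW^2\Big). \tag{9}
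$$

To remove $\nabla F$, put $Y=p\psi W^{p-2}FX$. Then

$$
\operatorname{div}Y=p\psi W^{p-2}\Big(\langle X,\nabla F\rangle+F^2+pF\langle X,\nabla h\rangle+(p-2)F\frac{\langle X,\nabla W\rangle}W\Big).
$$

The sum of the last three terms in the parentheses is at most $1+W|\nabla h|+2|S|$. We subtract this identity from (9) and apply Young's inequality, using $W\ge1$. The result is

$$
\operatorname{div}(\psi^2\nabla z-Y)\ge-Cz,\qquad |Y|\le Cz. \tag{10}
$$

Test (10) with $\eta^2z^{2q-1}$, where $q\ge1$ and $\eta$ is a Lipschitz cutoff in $B$. Young's inequality gives

$$
\int|\nabla(\eta z^q)|^2\le Cq^2\int(\eta^2+|\nabla\eta|^2)z^{2q}.
$$

Combine this with (Sob) for $q=\gamma^j$, $j\ge0$, using cutoffs between the balls of radii $\frac14+2^{-j-3}$ and $\frac14+2^{-j-2}$. This is Moser's iteration, and it yields

$$
z(x)^2\le C\operatorname{avg}_Bz^2\le C\operatorname{avg}_BW^2\le2C .
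$$

Since $W^p=\psi z$, this proves (7).

For (8), Caccioppoli's inequality and doubling give

$$
\operatorname{avg}_B|\nabla u|^2\le C\sup_{B(x,1)}(|u|+|\Delta u|)^2 .
$$

Now apply (7) to $X=\nabla u$. $\square$

## 4. Proofs of Theorem 1 and Corollary 3

Put $L=2(A-1)$. We first show that the Harnack inequality improves itself to a differential inequality.

**Lemma 8.** *Every nonnegative solution on $M\times(t-1,t]$ satisfies $u_t+Lu\ge0$ at time $t$.*

*Proof.* We suppress the space variable. Let $a_j=1+2^{-j}L$, so that $a_1=A$ and $a_{j+1}=(a_j+1)/2$. We prove the following statement by induction on $j\ge1$.

> $(\ast_j)$ If $0<2^j\tau\le1$, $t\in\mathbb R$, and $u$ is any nonnegative solution on $M\times(t-2^j\tau,t]$, then $u(t-\tau)\le a_ju(t)$.

The case $j=1$ follows from (Har). Assume $(\ast_j)$, and let $u\ge0$ be a solution on $M\times(t-2^{j+1}\tau,t]$, where $2^{j+1}\tau\le1$. By $(\ast_j)$, the function

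$$
v(s)=a_ju(s)-u(s-\tau)
$$

is a nonnegative solution on $M\times(t-2^j\tau,t]$. Applying $(\ast_j)$ to $v$ gives $v(t-\tau)\le a_jv(t)$, that is,

$$
2a_ju(t-\tau)\le a_j^2u(t)+u(t-2\tau).
$$

Applying $(\ast_j)$ to $u$ with step $2\tau$ gives $u(t-2\tau)\le a_ju(t)$. Hence $u(t-\tau)\le\frac{a_j+1}2u(t)$, which is $(\ast_{j+1})$.

With $\tau=2^{-j}$ we obtain $u(t-\tau)\le(1+L\tau)u(t)$. Let $j\to\infty$. $\square$

**Lemma 9.** *If $0<\tau\le1$ and $u$ is a nonnegative solution on $M\times(t-4\tau,t]$, then*

$$
|\nabla u|(x,t-\tau)\le C\tau^{-1/2}u(x,t).
$$

*Proof.* Since $k_\tau\le\kappa$, we may rescale and translate so that $\tau=1$ and $t=0$. By Lemma 8, $v=u_t+Lu$ is a nonnegative solution on $M\times[-3,0]$.

Let $y\in B(x,1)$. By (Har), $v(y,-1)\le Av(x,s)$ for all $s\in[-\frac34,-\frac12]$. Average over $s$, and then apply (Har) to $u$:

$$
v(y,-1)\le4A\Big(u(x,-\tfrac12)+L\int_{-3/4}^{-1/2}u(x,s)\,ds\Big)\le Cu(x,0).
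$$

Also $u(y,-1)\le Au(x,0)$. Since $\Delta u=v-Lu$, we have $|u|+|\Delta u|\le Cu(x,0)$ on $B(x,1)$ at time $-1$. Apply (8). $\square$

**Proof of Theorem 1.** Fix $(x,t)$. Rescale so that $\min\{t,T\}=6$, and translate $t$ to $0$. Then $k_1\le\kappa$, and $u$ is defined on $M\times(-6,0]$.

By Lemma 8, $v=u_t+Lu$ is a nonnegative solution on $M\times[-5,0]$. Applying Lemma 9 to both $u$ and $v$ gives

$$
|\nabla u_t|(x,-s)\le Cs^{-1/2}(u+v)(x,0),\qquad 0<s\le1 .
$$

Therefore, for $0<r\le1$,

$$
|\nabla u|(x,0)\le|\nabla u|(x,-r^2)+\int_0^{r^2}|\nabla u_t|(x,-s)\,ds\le C\Big(\frac ur+r(u+v)\Big)(x,0).
$$

Choose $r^2=u/(u+v)$, evaluated at $(x,0)$. At that point we obtain

$$
|\nabla u|^2\le C_1u(u+v)=C_1u\big(u_t+(L+1)u\big).
$$

Dividing by $C_1u^2$ and undoing the scaling proves the theorem, with $\alpha=1/C_1$ and $C=6(L+1)$. $\square$

**Proof of Corollary 3.** Rescale to $T=1$. The first assertion was proved in Section 2.

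Let $M$ be closed. By (7) and doubling, every harmonic $1$-form satisfies $\sup|\omega|^2\le C_2\operatorname{avg}_M|\omega|^2$, with $C_2=C_2(n,\kappa,\operatorname{diam}M)$. We finish with P. Li's dimension argument. Let $(\omega_i)$ be a basis of the harmonic $1$-forms, orthonormal for the averaged $L^2$ product. Evaluation at a point has rank at most $n$ and squared norm at most $C_2$. Hence $\sum_i|\omega_i|^2\le nC_2$ everywhere. Averaging over $M$ bounds the first Betti number by $nC_2$. $\square$

## 5. Proof of Theorem 2

We join two large flat regions by a neck of unit size. In this section $C$ depends only on $n$. The parameters are chosen in the following order: first $T$ large, then $\varepsilon\in(0,1)$ small and $R\ge2$ large.

**The metric.** Fix a smooth even function $q\ge0$, not identically zero, supported in $[-1,1]$ and nonincreasing on $[0,\infty)$. Solve

$$
w''=c\,q(s/\varepsilon)\,w,\qquad w(0)=1,\quad w'(0)=0 .
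$$

By the intermediate value theorem we can choose $c>0$ so that $w'(\varepsilon)=1$. Then $w$ is even and convex, and

$$
|w'|\le1,\qquad \max\{1,|s|\}\le w\le1+|s|,\qquad w'=1\ \text{ on }[\varepsilon,\infty).
$$

Modify $w$ evenly on $|s|>2R$ so that it is smooth and concave on $[2R,\ell]$ and equals $\ell-s$ near some $\ell>2R$. We still have $|w'|\le1$. Then

$$
g=ds^2+w(s)^2g_{S^{n-1}},\qquad|s|\le\ell,
$$

is a smooth metric on $S^n$. Its Ricci eigenvalues are

$$
-(n-1)\frac{w''}w\qquad\text{and}\qquad-\frac{w''}w+(n-2)\frac{1-w'^2}{w^2}.
$$

Thus $\rho_-=(n-1)c\,q(s/\varepsilon)$.

**The two Kato constants agree.** The function $P_t\rho_-$ depends only on $(s,t)$ and is even in $s$. On $0<s<\ell$, the function $y=w^{n-1}\partial_sP_t\rho_-$ solves

$$
y_t=y_{ss}-(n-1)\frac{w'}wy_s .
$$

It vanishes at $s=0$ and $s=\ell$, and it is nonpositive at $t=0$. The maximum principle gives $y\le0$. Hence, for any point $o$ with $s=0$,

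$$
b_T=k_T=\int_0^TP_t\rho_-(o)\,dt .
$$

**They are smaller than $\kappa_n$.** Using the unmodified function $w$, define

$$
I(s)=(n-1)\int_0^sw^{n-2}w'',\qquad U(s)=\int_{|s|}^\infty I\,w^{1-n},\qquad G(s)=\int_0^sw^{1-n}.
$$

Since $I$ is odd, $U$ is smooth. On $|s|\le2R$ we have $\Delta U=-\rho_-$ and $\Delta G=0$.

For $s\ge0$ we have $0\le I\le(n-1)(1+\varepsilon)^{n-2}$, and for $s\ge\varepsilon$ we have $I\ge n-1$. Also $\int_0^\infty w^{1-n}\le\varepsilon+\frac1{n-2}$. It follows that

$$
U(0)\le\kappa_n+C\varepsilon,\qquad U\ge3^{2-n}\ \text{ on }|s|\le2,\qquad |G|\le2,\qquad G(1)\ge2^{1-n}.
$$

Fix a smooth even cutoff $0\le\eta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $U_R=\eta(s/R)U$ and $G_R=\eta(s/R)G$. On $R\le|s|\le2R$ we have $|U|+|G|\le C$, $|U'|+|G'|\le CR^{1-n}$ and $|w'/w|\le1/R$. So on the whole sphere

$$
|\Delta U_R+\rho_-|+|\Delta G_R|\le CR^{-2}. \tag{11}
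$$

Let $\beta=(1-s^2/4)_+$. Where $\beta>0$ we have $|\nabla\beta|^2=1-\beta$ and $|\Delta\beta|\le C$. Therefore

$$
\Delta\beta^4\ge\beta^2\big(12(1-\beta)-C\beta\big)\ge-C\beta^4 .
$$

Since $U_R\ge3^{2-n}\beta^4$, the maximum principle gives $P_TU_R(o)\ge3^{2-n}e^{-CT}$. By (11),

$$
b_T\le U_R(o)-P_TU_R(o)+CTR^{-2}\le\kappa_n-3^{2-n}e^{-CT}+C\varepsilon+CTR^{-2}.
$$

For each $T$, this is strictly less than $\kappa_n$ once $\varepsilon$ is small and $R$ is large.

**The Li–Yau estimate fails.** Let $\phi=P_tG_R$. Then $|\phi|\le2$, and (11) gives $|\phi(\cdot,T)-G_R|\le CTR^{-2}$. Recall that $G(1)-G(0)\ge2^{1-n}$. So for large $R$ there is a point $x$ with $|\nabla\phi|(x,T)\ge2^{-n}$.

The solutions $u_\pm=3\pm\phi$ take values in $[1,5]$. Suppose that both satisfy

$$
\alpha\frac{|\nabla u_\pm|^2}{u_\pm}-\partial_tu_\pm\le\frac{C_0}Tu_\pm\qquad\text{at }(x,T).
$$

Adding the two inequalities cancels the time derivatives and gives $\frac25\alpha4^{-n}\le6C_0/T$. This is false if $T>15\cdot4^nC_0/\alpha$. For such $T$, the metric $T^{-1}g$ and one of the rescaled solutions $u_\pm$ have the required properties. $\square$

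## 6. Proof of Theorem 4

We use an auxiliary factor $J$ as in [ZZ] and [R], but we minimize the Hessian terms exactly.

Rescale so that $t=1$, and denote the time variable by $s$. By a small time shift, removed at the end, we may assume that $u$ is smooth and positive up to $s=0$. Take a smooth $V$ with $\rho_-\le V\le\rho_-+\delta$ and $\lambda k_1(V)<1$. It suffices to prove the estimate with $a=\alpha(1-\lambda k_1(V))^{2/\lambda}$ and then let $\delta\to0$.

As in Lemma 5, a Neumann series solves

$$
\varphi(s)=1+\lambda\int_0^sP_{s-s'}\big(V\varphi(s')\big)\,ds',\qquad 1\le\varphi\le(1-\lambda k_1(V))^{-1}.
$$

On $M\times(0,1)$ the function $\varphi$ solves $\varphi_s=\Delta\varphi+\lambda V\varphi$ in distributions, so it is smooth there. Put $h=\lambda^{-1}\log\varphi$ and $J=\alpha e^{-2h}$. Then

$$
h_s=\Delta h+\lambda|\nabla h|^2+V,\qquad a\le J\le\alpha .
$$

**A differential inequality.** Let

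$$
f=\log u,\qquad w=|\nabla f|^2,\qquad H=\nabla^2f,\qquad Q=Jw-f_s,
$$

and let $\mathcal L=\Delta+2\langle\nabla f,\nabla\,\cdot\,\rangle-\partial_s$. We have $\mathcal Lf_s=0$, and Bochner's formula gives $\mathcal Lw\ge2|H|^2-2Vw$. Hence

$$
\frac{\mathcal LQ}{2J}\ge|H|^2-4H(\nabla f,\nabla h)+(\lambda+2)w|\nabla h|^2-2w\langle\nabla f,\nabla h\rangle. \tag{12}
$$

At a given point choose an orthonormal frame with $\nabla f=\sqrt w\,e_1$. Put

$$
z_i=\sqrt w\,e_i(h),\qquad E=-\Delta f=Q+(1-J)w,\qquad \xi=H_{11}+E/n .
$$

Then

$$
|H|^2\ge\frac{E^2}n+\frac n{n-1}\xi^2+2\sum_{i>1}H_{1i}^2 .
$$

For $i>1$ we have $2H_{1i}^2-4H_{1i}z_i+(\lambda+2)z_i^2\ge0$. So the right side of (12) is at least

$$
\frac{E^2}n+\frac n{n-1}\xi^2-4\xi z_1+(\lambda+2)z_1^2-2z_1\Big(w-\frac{2E}n\Big).
$$

Minimizing first in $\xi$ and then in $z_1$ gives

$$
\frac{\mathcal LQ}{2J}\ge\frac{E^2}n-\frac{(w-2E/n)^2}{\lambda-2+4/n}. \tag{13}
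$$

Put $\sigma=1-\alpha$, and suppose $Q>0$. Then $E\ge Q+\sigma w$. So $\theta=\sigma w/E$ lies in $[0,1)$ and satisfies $1-\theta\ge Q/E$. The right side of (13) equals $E^2\Phi(\theta)$, where

$$
\Phi(\theta)=\frac1n-\frac{(\theta/\sigma-2/n)^2}{\lambda-2+4/n}.
$$

The function $\Phi$ is concave and $\Phi(0)=1/N$. The hypothesis on $\lambda$ says exactly that $\Phi(1)\ge0$. Therefore $\Phi(\theta)\ge(1-\theta)/N$, and

$$
\mathcal LQ\ge\frac{2a}N\,Q\,(Q+\sigma w)\qquad\text{wherever }Q>0. \tag{14}
$$

**The maximum principle.** Since $k_1<1/2<\kappa_n$, Section 2 applies. Let $h_0$ be the function given by Lemma 5, and let $r$ be the distance from a fixed point in the metric $e^{2h_0}g$. Off the cut locus we have $|\nabla r|\le C$ and, by (5),

$$
\Delta r=e^{2h_0}m\le C(1+1/r).
$$

Let $\chi=\eta(r/R)^2$, where $R\ge1$ and $\eta$ is the cutoff of Section 5, chosen nonincreasing on $[0,\infty)$. Then $\chi$ has compact support, and with $\varepsilon_R=C/R$,

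$$
|\nabla\chi|^2\le\varepsilon_R\chi,\qquad\Delta\chi\ge-\varepsilon_R .
$$

At cut points we use Calabi's upper barriers for $r$. They obey the same bounds, because (5) holds for every base point.

Fix $s_1<1$. Since $J$ is bounded, $Z=s\chi Q$ tends to $0$ uniformly as $s\to0$. If $Z$ is positive somewhere on $M\times(0,s_1]$, it therefore attains a positive maximum there. At that point $\nabla Q=-Q\nabla\chi/\chi$ and $\mathcal LZ\le0$. Dividing by $Q$ and using (14), we get

$$
0\ge\frac{2a}N(Z+\sigma s\chi w)-3s\varepsilon_R-2s\sqrt{\varepsilon_R\chi w}-1
\ \ge\ \frac{2a}NZ-1-\Big(3+\frac N{2a\sigma}\Big)\varepsilon_R .
$$

Letting $R\to\infty$ gives $sQ\le N/(2a)$ for $s\le s_1$. Since $aw-f_s\le Q$, letting $s_1\to1$ proves the theorem. $\square$
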